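\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,booktabs,hyperref}
\newcommand{\gsm}{\mathcal G_{\rm SM}}
\newcommand{\cS}{\mathcal S}
\newcommand{\hc}{\mathrm{h.c.}}
\newcommand{\GeV}{\,\mathrm{GeV}}
\newcommand{\MeV}{\,\mathrm{MeV}}

\title{\bf One parity and three singlets:\\ multicomponent dark matter in $E_6$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We determine the symmetries that can stabilise dark matter when it shares
$E_6$ multiplets with the standard model. We allow arbitrary fermion and
scalar representations and any additional symmetry commuting with $E_6$.
The existence of exactly three chiral families then leaves only matter
parity, so a second dark matter component has to be metastable. We show
that the three $SO(10)$-singlet fermions already present in the $27$s can
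provide such components. A softly broken $U(1)$ protects their masses to
all orders, and they are produced by freeze-in. For masses up to $150$ MeV,
with the other exotic fermions above $10^{12}$ GeV, their lifetimes exceed
$10^{30}$ s, including one-loop decays. This requires neither small mass
splittings nor flavour alignment, and the metastable components can make up
all of the dark matter. We give a breaking chain with the required scales.
\end{abstract}

\section{Introduction}

The Standard Model (SM) does not explain the quantum numbers of its
fermions, and it contains no dark matter (DM) candidate. Grand unification
can address both problems, since a discrete subgroup of the unified group
can survive symmetry breaking and keep a particle stable~\cite{KLS,KW}.
The group $E_6$~\cite{GRS} is economical in this respect. Its $27$ contains
one SM family together with neutral states of the opposite matter parity.

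Schwichtenberg~\cite{Sch} obtained a superheavy fermionic candidate in
this way, and Babu, Bajc and Susi\v c~\cite{BBS} obtained an inert scalar
doublet. Bandyopadhyay and Maji~\cite{BM} proposed that a fermion and a
scalar coexist, with the heavier one metastable. Their spectrum is derived
at tree level, and their fermion is kept light by a cancellation between
trilinear couplings. For a mass splitting above $M_W$ they find lifetimes
of $10^{18}$--$10^{24}$ s, which restrict the heavier particle to at most
$10^{-4}$ of the DM. A larger share requires a smaller splitting.

One might hope to make both components stable with a larger remnant
symmetry. De Montigny and Masip~\cite{MM} classified the remnants of the
two additional Cartan generators of $E_6$ for matter in $27$s. They found
that those not already available in $SO(10)$ leave exotic fermions light.
The survey in Ref.~\cite{BM} is also restricted to $27$s and to Cartan
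generators. These analyses do not cover non-abelian remnants, or remnants
that combine $E_6$ with family or Peccei--Quinn transformations. Nor do
they cover larger fermion representations, which can reproduce the SM
chirality in non-obvious ways~\cite{Fon}.

Our first result covers all these cases. It rests on two demands: i) the
SM group $\gsm$ has its usual embedding in a four-dimensional, weakly
coupled $E_6$ theory, and ii) every fermion, other than the three families
and SM singlets, has a $\gsm$-invariant mass. We prove that matter parity
is then the only stabilising symmetry that can act on the multiplets
containing the SM. This does not conflict with the two stable particles of
some supersymmetric models~\cite{Athron}, which rely on an imposed parity
and on superpartners.

Our second result is a multicomponent scenario that needs only this
parity. Its DM particles are the three $SO(10)$-singlet fermions
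$\chi_i$. Ref.~\cite{Sch} considered them either superheavy or too light
to be DM. We show that masses near $100$ MeV are technically natural, and
we bound the lifetimes from below for arbitrary flavour matrices. The
bounds exceed the lifetimes quoted above by at least six orders of
magnitude.

Several ingredients of the scenario are known. A Peccei--Quinn symmetry
following from the $E_6$ field content appears in Ref.~\cite{FK}.
Freeze-in through higher-dimensional operators is developed in
Refs.~\cite{Hall,EKU}, and DM decay through unification-scale operators in
Ref.~\cite{Arv}. Long-lived DM flavours have been studied outside
unification~\cite{HI,MFV}. Freeze-in of one singlet fermion has been
studied in an $E_6$-derived $U(1)$ model~\cite{psi}.

Section~\ref{sec:Z2} determines the stabilising symmetry.
Section~\ref{sec:DM} derives the masses, abundances and lifetimes of the
singlets, and Section~\ref{sec:chain} treats gauge coupling unification.
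We conclude in Section~\ref{sec:end}. The appendices contain the
phase-space and loop integrals.

\section{\texorpdfstring{The $E_6$ torus and the remnant $Z_2$}{The E6
torus and the remnant Z2}}\label{sec:Z2}

Let $G_F$ be a compact group of internal symmetries, global or gauged,
that commute with $E_6$. It includes $(-1)^F$. The left-handed fermions
form a finite-dimensional representation $R$ of $E_6\times G_F$, subject
only to demand ii). The scalars are unrestricted.

We define the \emph{stabilising group} $\cS$ as the set of elements
$(g,\gamma)\in E_6\times G_F$ that preserve the vacuum and act trivially
on the SM gauge bosons and on the three families. A particle charged under
$\cS$ cannot decay into SM particles alone. Any other conserved charge can
be carried by SM particles, and so can block a decay only through their
mass thresholds. Let $K\subset\cS$ be the subgroup for which $g$ lies in
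the centre $Z_3$ of $E_6$. Our task is to find $\cS/K$.

\paragraph{Coordinates.}
The usual embedding is $\gsm\subset SU(5)\subset SU(6)$. Under
$SU(6)\times SU(2)_N$ one has~\cite{Slansky}
\begin{equation}\label{eq:branch}
27=(15,1)+(\overline 6,2),\qquad 78=(35,1)+(1,3)+(20,2).
\end{equation}
For the element $\mathrm{diag}(a_1,\dots,a_6)\times\mathrm{diag}(b,b^{-1})$,
put $\xi_i=a_ia_6$, $n=b/a_6$ and $s=1/(ba_6)$. The maximal torus $T$ of
$E_6$ then consists of the phases
\begin{equation}\label{eq:torus}
(\xi_1,\dots,\xi_5;\,n,s),\qquad n^2s^2\,\xi_1\cdots\xi_5=1 .
\end{equation}
Their eigenvalues on the $SU(5)$ multiplets in the $27$ are
\begin{equation}\label{eq:eig}
10:\ ns\,\xi_i\xi_j,\qquad \overline5:\ \frac1{n\xi_i},\qquad 1:\ n,\qquad
5:\ \xi_i,\qquad \overline5{}':\ \frac1{s\xi_i},\qquad 1':\ s .
\end{equation}
The first three multiplets form the $16$ of $SO(10)$ and the next two form
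the $10$. The maximal torus $T_{\rm SM}$ of $\gsm$ is given by $n=s=1$.
The centre consists of the elements $(\omega,\dots,\omega;\omega,\omega)$
with $\omega^3=1$.

The Weyl group contains the permutations of the $\xi_i$ and the exchange
$n\leftrightarrow s$. It also contains the $SO(10)$ Weyl transformation
that reverses four of the five weights of the vector,
\begin{equation}\label{eq:w}
w:\quad \xi_1\to\xi_1,\qquad \xi_i\to\frac1{s\xi_i}\ \ (i=2,\dots,5),\qquad
s\to s,\qquad n\to\frac1{n\xi_1}.
\end{equation}
The image of $n$ follows from Eq.~\eqref{eq:torus}, with the sign fixed by
$w(1)=1$.

Now take $(g,\gamma)\in\cS$. The element $g$ commutes with $T_{\rm SM}$.
The centraliser of a torus in a compact connected group is connected. By
Eq.~\eqref{eq:branch}, the only roots that vanish on $T_{\rm SM}$ are
those of $SU(2)_N$. Hence $g\in T\cdot SU(2)_N$. An $SU(2)_N$ rotation,
which commutes with $\gsm$, brings it to the form
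\begin{equation}
g=(\kappa_1,\dots,\kappa_5;\,n,s).
\end{equation}
We make this rotation separately for each element, so $\cS$ need not be
abelian.

\paragraph{The chiral character.}
Consider the smooth function on $E_6$
\begin{equation}
\varphi(t)=\mathrm{tr}_R(t,\gamma)-\mathrm{tr}_R(t,\gamma)^* .
\end{equation}
It is invariant under conjugation, because $\gamma$ commutes with $E_6$.
It is a twisted form of the chirality count of Ref.~\cite{Fon}.
Weyl-group arguments have also been used against unbroken $R$-symmetries
in unified theories~\cite{Chen}.

We evaluate $\varphi$ at $t=gz$, with $z=(z_1,\dots,z_5;1,1)\in T_{\rm SM}$.
The transformation $(gz,\gamma)$ preserves the $\gsm$-invariant mass
matrix. This matrix is a non-degenerate bilinear form on the heavy
fermions, so their trace is real and they drop out. The SM singlets
contribute a constant. On the three families only $z$ acts. Let $e_k$ be
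the elementary symmetric polynomials in the $z_i$, with $e_5=1$. Each
family $10+\overline5$ contributes $e_2+e_4-e_3-e_1=\prod_i(1-z_i)$.
Therefore, whatever $R$ is,
\begin{equation}\label{eq:key}
\varphi(\xi;n,s)=3\prod_{i=1}^5\Bigl(1-\frac{\xi_i}{\kappa_i}\Bigr)
+\text{const}\qquad\text{on the coset } gT_{\rm SM}.
\end{equation}
We now show that very few $g$ make this compatible with conjugation
invariance.

\paragraph{Reduction to four elements.}
Take the points of the coset with $\xi_1=n^{-2}$, or equivalently
$s^2\xi_2\xi_3\xi_4\xi_5=1$. On these points $w$ preserves both $n$ and
$s$, so it maps them back into the coset. Put $\rho=n^2\kappa_1$.
Equation~\eqref{eq:torus} gives $\prod_{i=2}^5(s\kappa_i\xi_i)=1/\rho$,
and the equality $\varphi(t)=\varphi(wt)$ becomes
\begin{equation}
\Bigl(1-\frac1\rho\Bigr)\left[\,\prod_{i=2}^5\Bigl(1-\frac{\xi_i}{\kappa_i}\Bigr)
-\rho\prod_{i=2}^5\bigl(1-s\kappa_i\xi_i\bigr)\right]=0 .
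\end{equation}
Suppose that $\rho\ne1$, so that the bracket vanishes. Its monomials are
linearly independent, except that $\xi_2\xi_3\xi_4\xi_5$ is constant. The
coefficients of $\xi_i$ and $\xi_i\xi_j$ give
\begin{equation}
\rho\,s\,\kappa_i^2=1,\qquad \rho\,s^2\kappa_i^2\kappa_j^2=1 .
\end{equation}
Together these imply $\rho=1$, a contradiction. Thus $n^2\kappa_1=1$.

Permuting the indices and exchanging $n$ with $s$, we obtain
$\kappa_i=n^{-2}=s^{-2}$ for every $i$. Equation~\eqref{eq:torus} then
gives $n^6=1$. Up to a central element, $g$ is therefore one of
\begin{equation}
1,\qquad P=(1,\dots,1;-1,1),\qquad P'=(1,\dots,1;1,-1),\qquad
Z=(1,\dots,1;-1,-1).
\end{equation}
By Eq.~\eqref{eq:eig}, $P$ is $-1$ on the $16$ and $+1$ on the $10$ and
the $1$. It is matter parity. The element $P'$ is its conjugate under
$SU(2)_N$, and $Z$ is the non-trivial central element of $SU(2)_N$.

\paragraph{Exclusion of the second parity.}
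Suppose that $g$ equals $Z$ up to the centre. Cubing $(g,\gamma)$, we may
assume $g=Z$. The coset $ZT_{\rm SM}$ contains the curve
\begin{equation}
t(\epsilon)=(e^{i\epsilon},-e^{-i\epsilon},-1,-1,-1;\,-1,-1),
\end{equation}
along which Eq.~\eqref{eq:key} reads
\begin{equation}\label{eq:slope}
\varphi(t(\epsilon))=-48\,i\sin\epsilon+\text{const}.
\end{equation}
Equation~\eqref{eq:w} gives $w\,t(0)=Z$. The gradient of $\varphi$ at $Z$
is invariant under the centraliser of $Z$, which contains
$SU(6)\times SU(2)_N$. The $78$ has no singlet under this group. The
gradient therefore vanishes at $Z$, and also at the conjugate point
$t(0)$. This contradicts Eq.~\eqref{eq:slope}, so $Z$ cannot occur.

It remains to compare different elements of $\cS$. Each $g$ acts on the
$5$ in Eq.~\eqref{eq:eig} as a cube root of unity $\omega_g$. The
determinant of $\omega_g^{-1}g$ on the two SM singlets of the $27$ defines
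a homomorphism $\cS\to\{\pm1\}$. It equals $-1$ on the conjugates of $P$
and $P'$. Its kernel is thus $K$, and
\begin{equation}\label{eq:main}
\boxed{\ \cS/K\ \text{ is either trivial or the $Z_2$ generated by matter parity.}\ }
\end{equation}

\paragraph{Consequences.}
Call the \emph{unified sector} the smallest $E_6$-invariant space of
fields that contains the gauge bosons, the SM fermions and all vacuum
expectation values (vevs). The fields fixed by $K$ include all of these.
They also form an $E_6$-invariant space, since $K$ commutes with $E_6$.
Hence $K$ acts trivially on the unified sector. We arrive at three
conclusions.
\begin{enumerate}
\item The unified sector has at most one stabilising charge, and it is a
parity. Only the lightest odd particle is protected. This holds for all
breaking chains, for Dirac or Majorana neutrinos, and to all loop orders.
\item A second protected component requires a multiplet charged under
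$K$. Such a multiplet contains neither an SM fermion nor a vev, so it is
not unified with the visible sector.
\item The bound is attained. With three $27$s and only $P$-even vevs,
$\cS$ contains $P_D=(-1)^FP$.
\end{enumerate}

The survival of $P$ depends on the vevs and not on the definition of
hypercharge, since the standard embeddings are all conjugate~\cite{BBS}.
Some definitions are listed in Ref.~\cite{BM} as admitting no parity,
because the two extra charges $y'$ and $y''$ are tested separately there.
In entry (1.ii) of that paper, for example, the parity is $(-1)^{y'+y''}$.

\section{Three dark singlets, quantitatively}\label{sec:DM}

We now take three fermionic $27$s, $\Psi_i$, and scalars $\Phi\sim27$ and
$\Sigma\sim351'$, with the Yukawa couplings
\begin{equation}
-\mathcal L\supset Y_\Phi^{ij}\,\Psi_i\Psi_j\Phi
+Y_\Sigma^{ij}\,\Psi_i\Psi_j\Sigma+\hc
\end{equation}
We follow the notation of Ref.~\cite{BM}. Under $SO(10)\times U(1)_D$,
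\begin{align}
27&=16(1)+10(-2)+1(4),\\
351'&=1(-8)+10(-2)+\overline{16}(-5)+54(4)+\overline{126}(-2)+144(1).
\end{align}
The fermions in the $1(4)$ are the $\chi_i$. Those in the $10(-2)$ are the
doublets $\tilde h_{u,d}$ and the colour triplets $\tilde T,\tilde T^c$.
The relevant SM-singlet scalars are $s_4\in1(4)$, $s_{54}\in54(4)$,
$\delta_R\in\overline{126}(-2)$ and $s_8\in1(-8)$. The first two have vevs
near the unification scale $M_U$ and make $\tilde h$ and $\tilde T$
heavy. The vev of $\delta_R$, at the intermediate scale $M_I$, gives mass
to the right-handed neutrinos. As in Ref.~\cite{BM}, we assume that the
potential has a minimum with the stated pattern of vevs.

We keep all $P$-odd scalars at $M_U$, because Eq.~\eqref{eq:main} leaves a
scalar--fermion pair unprotected. For instance, $\Sigma$ exchange with the
trilinear $\Phi^2\Sigma$ generates $(\Phi^\dagger\Psi)^2$. In terms of the
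odd doublet $\tilde\ell\subset\Phi$, this operator contains
\begin{equation}
\frac{m_0}{2}\Bigl(\chi+\frac{\tilde\ell^\dagger\ell}{\langle s_4\rangle}\Bigr)^2 .
\end{equation}
A contribution $m_0\sim100\GeV$ to the mass of $\chi$ therefore comes with
a two-body decay coupling $y_{\rm dec}\sim10^{-14}$. The width is of order
$y_{\rm dec}^2m_{\tilde\ell}/16\pi$, so a lifetime of $10^{28}$ s at the
weak scale needs $y_{\rm dec}\lesssim10^{-26}$. Transitions between two
singlet fermions have no such dimension-four operator.

\subsection{Dark-sector masses}

Assign the charge $X=1$ to the $\Psi_i$ and $X=-2$ to $\Phi$ and $\Sigma$.
The Yukawa couplings and the scalar mass terms conserve $X$. So does every
quartic: $\Phi$ and $\Sigma$ have the same charge under the centre $Z_3$,
so an invariant quartic has two fields and two conjugates. Only the
trilinears $\Phi^3$, $\Phi^2\Sigma$ and $\Sigma^3$ break $U(1)_X$, and all
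three have $X=-6$. We denote their coefficients collectively by $\mu$.
Taking $\mu\ll M_U$ is technically natural~\cite{tH}. The anomaly of
$U(1)_X$ does not affect this perturbative statement.

The large vevs break $X$, but they preserve the combination
\begin{equation}
Q_A=X+\tfrac12\,x_D-\tfrac32\,(B-L),
\end{equation}
where $x_D$ is the $U(1)_D$ charge. Table~\ref{tab:Q} lists the charges.
Since $Q_A(\chi)=3$, the singlet masses before electroweak breaking vanish
with $\mu$ at every loop order. No cancellation between trilinears is
needed. There is also no axion, because the large vevs do not break
$U(1)_A$.

\begin{table}[t]
\centering
\begin{tabular}{c cccccc cccc}
\toprule
 & $q$ & $u^c,d^c$ & $\ell$ & $e^c,\nu^c$ & $\tilde h_{u,d}$ & $\chi$
 & $h_{u,d}$ & $s_4,s_{54}$ & $\delta_R$ & $s_8$\\
\midrule
$X$ & 1&1&1&1&1&1&$-2$&$-2$&$-2$&$-2$\\
$x_D$ & 1&1&1&1&$-2$&4&$-2$&4&$-2$&$-8$\\
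$B-L$ & $1/3$&$-1/3$&$-1$&1&0&0&0&0&$-2$&0\\
$Q_A$ & 1&2&3&0&0&3&$-3$&0&0&$-6$\\
\bottomrule
\end{tabular}
\caption{\textit{Charges of the fermions (first six columns) and of the
scalars (last four). As a spurion, $\mu$ has $Q_A=6$.}}\label{tab:Q}
\end{table}

Let $h_u$ and $h_d$ be the two scalar doublets that lie below $M_I$. With
a diagonal $\tilde h$ mass matrix, the relevant terms are
\begin{align}\label{eq:L}
-\mathcal L\supset M_8^2|s_8|^2+\Bigl[&M_k\tilde h_{uk}\tilde h_{dk}
+\lambda^u_{ik}\chi_i h_u\tilde h_{dk}+\lambda^d_{ik}\chi_i\tilde h_{uk}h_d
\notag\\
&+\tfrac12y_{ij}s_8\chi_i\chi_j+s_8^*(\sigma h_uh_d-J)+\hc\Bigr].
\end{align}
The matrices $M_k$ and $\lambda^{u,d}$ come from linear combinations of
$Y_\Phi$ and $Y_\Sigma$, while $y\propto Y_\Sigma$. The coupling $\sigma$
conserves $Q_A$ and comes from quartics with one large vev. The tadpole
$J$ is of order $\mu^*M_U^2$. Integrating out $\tilde h$ and $s_8$ gives
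\begin{align}
\mathcal L_{\rm eff}&=-\tfrac12m_{ij}\chi_i\chi_j
+\tfrac12C_{ij}\,\chi_i\chi_j\,h_uh_d+\hc,\label{eq:eff}\\
m_{ij}&=y_{ij}\frac{J}{M_8^2},\qquad
C_{ij}=\frac{\sigma y_{ij}}{M_8^2}+\sum_k\bigl(c^k_{ij}+c^k_{ji}\bigr),\qquad
c^k_{ij}=\frac{\lambda^u_{ik}\lambda^d_{jk}}{M_k}.\label{eq:C}
\end{align}
At tree level the singlet masses are thus proportional to the right-handed
neutrino masses. From now on we use the mass basis, with
$m_1\le m_2\le m_3$.

The operator in Eq.~\eqref{eq:eff} is the only dimension-five interaction
of the singlets that conserves both $P_D$ and $Q_A$. The other candidates
are $\chi\chi h_u^\dagger h_u$, $\chi\chi h_d^\dagger h_d$ and the
hypercharge dipole, which have $Q_A=6$, and $\chi\chi(h_uh_d)^\dagger$,
which has $Q_A=12$.

The mixing term $m_{ud}^2h_uh_d$ also breaks $Q_A$, and is proportional to
$\mu$. With the SM doublet tuned to be light, the other doublet $H'$
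satisfies
\begin{equation}\label{eq:mud}
m_{ud}^2=M_{H'}^2\sin\beta\cos\beta,\qquad \tan\beta=v_u/v_d .
\end{equation}
The bottom mass requires $\tan\beta\lesssim60$. For $\mu\lesssim1\GeV$ and
$m_{ud}^2\sim\mu M_U$, the second doublet must then lie below about
$10^9\GeV$. This is one tuning beyond those of an ordinary two-step model.
In exchange, no dark scalar has to be tuned to the weak scale.

The mixing feeds back into the singlet masses. The loop with $\tilde h_k$
and the two light doublets gives (Appendix~\ref{app:loop})
\begin{equation}\label{eq:dm}
|\delta m^k_{ij}|\simeq\frac{|c^k_{ij}+c^k_{ji}|\,m_{ud}^2}{8\pi^2}\,
\ln\frac{M_k^2}{M_{H'}^2}.
\end{equation}
Let $\bar\delta_{ij}$ be the sum of the moduli of all one-loop
contributions to $m_{ij}$ with an internal $\tilde h$ or $\tilde T$. We
require that the masses do not result from cancellations,
\begin{equation}\label{eq:nat}
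\bar\delta_{ij}\le m_j\qquad(i<j).
\end{equation}
We write $M$ for the smallest $\tilde h$ or $\tilde T$ mass.

\subsection{Production and decays}

We take a reheating temperature in the range $M_{H'}\ll T_R\ll M_I$, with
$T_R\lesssim M/30$ so that the heavy fermions are absent from the plasma.
We assume instantaneous reheating and no direct production of singlets by
the inflaton. The singlets then never reach equilibrium, although they
share multiplets with the SM fermions. They are produced by
$h_uh_d\to\chi_i\chi_j$ and its conjugate.

With Maxwell--Boltzmann statistics, Appendix~\ref{app:ps} gives
\begin{equation}\label{eq:boltz}
\dot n_i+3Hn_i=\frac{(CC^\dagger)_{ii}\,T^6}{4\pi^5}.
\end{equation}
The entropy density is $2\pi^2g_*T^3/45$, and
$H=\pi\sqrt{g_*/90}\,T^2/M_P$. The final yield is therefore
\begin{equation}
Y_i=\frac{45\sqrt{90}}{8\pi^8g_*^{3/2}}\,M_PT_R\,(CC^\dagger)_{ii}.
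\end{equation}
We use $g_*=110.75$, $M_P=2.435\times10^{18}\GeV$ and
$\Omega_ih^2=2.74\times10^8\,Y_i\,m_i/\mathrm{GeV}$, and find
\begin{equation}\label{eq:omega}
\Omega_ih^2=0.032\,\Bigl(\frac{m_i}{100\MeV}\Bigr)
\Bigl(\frac{T_R}{10^{10}\GeV}\Bigr)
\frac{(CC^\dagger)_{ii}}{(10^{16}\GeV)^{-2}} .
\end{equation}
A coefficient of order $1/M_U$ thus gives the observed
$\Omega h^2=0.12$~\cite{Planck} for masses near $100$ MeV. We denote the
DM fractions by $f_i=\Omega_ih^2/0.12$.

The state $\chi_1$ is stable by $P_D$. The heavier states decay through an
off-shell Higgs boson, with the coupling $C_{ij}v\sin\beta\cos\beta$. For
$m_j<2m_\mu$ the only open channel with charged particles is
$\chi_ie^+e^-$. For all mass ratios, Appendix~\ref{app:ps} gives
\begin{equation}\label{eq:Gee}
\sum_{i<j}\Gamma(\chi_j\to\chi_ie^+e^-)\le
\frac{(CC^\dagger)_{jj}\,\sin^22\beta\;m_e^2\,m_j^5}{1920\,\pi^3m_h^4}.
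\end{equation}
The same combination $(CC^\dagger)_{jj}$ fixes the abundance of $\chi_j$.
Eliminating it with Eq.~\eqref{eq:omega} removes all dependence on flavour:
\begin{equation}\label{eq:tee}
\tau_j^{ee}\ge\frac{9\times10^{31}\,\mathrm s}{f_j\sin^22\beta}
\Bigl(\frac{T_R}{10^{10}\GeV}\Bigr)\Bigl(\frac{100\MeV}{m_j}\Bigr)^4 .
\end{equation}
Any further source of singlets lowers the value of $C$ at fixed $f_j$, so
the inequality survives it.

The off-shell Higgs can also give two photons. The rate is at most
$\alpha^2m_j^2|F|^2/(32\pi^2m_e^2)$ times the right side of
Eq.~\eqref{eq:Gee}. Here $F$ is the usual loop factor, to which the $W$
contributes $-7$ and the fermions contribute with the opposite sign. For
$m_j\le150$ MeV the ratio is below $0.015|F|^2$, so this channel changes
the bound by less than a factor of two.

The decay $\chi_j\to\chi_i\gamma$ needs more care. A generic dipole moment
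of size $eC/16\pi^2$ would give a lifetime of only about $10^{18}$ s.
However, one insertion of Eq.~\eqref{eq:eff} cannot produce this decay at
any loop order, since a Lorentz-scalar operator cannot create a single
photon. The dipole operator itself,
\begin{equation}
\mathcal L\supset\tfrac12\sum_{i<j}d_{ij}\,
\overline\chi_i\sigma^{\mu\nu}P_L\chi_jF_{\mu\nu}+\hc,
\end{equation}
carries the same $Q_A$ as the mass. Appendix~\ref{app:loop} shows that
each chirality-flipping loop with an internal $\tilde h$ or $\tilde T$ is
bounded by its own contribution to the mass. Summing the loops gives
\begin{equation}\label{eq:dbound}
|d_{ij}|\le\frac{e\,\bar\delta_{ij}}{2M^2}\le\frac{e\,m_j}{2M^2}.
\end{equation}
The remaining one-loop terms are negligible in comparison. A chirality
flip on an external leg costs a relative factor of order
$\lambda^2/16\pi^2$, and a $P$-odd boson in the loop costs a factor of
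order $M^2/M_U^2$.

The width is $|d_{ij}|^2(m_j^2-m_i^2)^3/(8\pi m_j^3)$, and there are at
most two channels. The total is at most $\alpha m_j^5/4M^4$, so that
\begin{equation}\label{eq:tg}
\tau_j^{\gamma}\ge3\times10^{31}\,\mathrm s\,
\Bigl(\frac{M}{10^{12}\GeV}\Bigr)^4\Bigl(\frac{100\MeV}{m_j}\Bigr)^5 .
\end{equation}
Three-body decays through dimension-six operators, such as
$\chi_j\to\chi_i\nu\bar\nu$, scale at most as $m_j^5/M^4$ and have smaller
coefficients.

To summarise, suppose that Eq.~\eqref{eq:nat} holds and that the singlets
are not overproduced. Equations~\eqref{eq:tee} and~\eqref{eq:tg} then give
\begin{equation}\label{eq:result}
\boxed{\ \tau_2,\ \tau_3>10^{30}\,\mathrm s\quad\text{for}\quad
m_3\le150\MeV,\ \ M\ge10^{12}\GeV,\ \ T_R\ge10^{10}\GeV,\ }
\end{equation}
for any $\tan\beta$, mixing angles, phases and mass ratios. This is a
hundred times the lifetime demanded in Ref.~\cite{BM} of a component with
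an order-one share. It also exceeds the gamma-ray and microwave background
limits at these masses~\cite{Essig,SW}. Decays therefore place no
restriction on the fractions $f_i$.

\section{A symmetry breaking chain}\label{sec:chain}

The mechanism applies to any chain whose large vevs preserve $P$ and
$Q_A$. As an example we take
\begin{equation}
E_6\xrightarrow[M_U]{\ 650,\ s_4,\ s_{54}\ }
SU(4)\times SU(2)_L\times SU(2)_R
\xrightarrow[M_I]{\ \delta_R\ }\gsm .
\end{equation}
The scalar content $27+351'+650$ is that of Ref.~\cite{BBS}. The real
$650$ has $X=0$. Its vev is the Pati--Salam singlet in the $210(0)$, which
breaks left--right parity and has $Q_A=0$. The quartics with one $650$ and
three of the fields $\Phi,\Sigma$ have the same charge $X=-6$ as the
trilinears, so they can consistently be of order $\mu/M_U$.

Between $M_I$ and $M_U$ we keep the complex scalars $(1,2,2)$, $(15,2,2)$
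and $(10,1,3)$, as in the $SO(10)$ model of Ref.~\cite{AM}. The one-loop
coefficients are
\begin{equation}
\begin{aligned}
(b_1,b_2,b_3)&=\bigl(\tfrac{41}{10},-\tfrac{19}{6},-7\bigr)&&\text{below }M_{H'},\\
(b_1,b_2,b_3)&=\bigl(\tfrac{21}{5},-3,-7\bigr)&&\text{from $M_{H'}$ to $M_I$},\\
(b_4,b_L,b_R)&=\bigl(-\tfrac73,\,2,\,\tfrac{26}{3}\bigr)&&\text{from $M_I$ to $M_U$}.
\end{aligned}
\end{equation}
The singlets do not contribute. We neglect the splittings within each
fermionic $10$, which then shifts all couplings equally. The matching
condition is $\alpha_1^{-1}=\frac35\alpha_R^{-1}+\frac25\alpha_4^{-1}$.
Define $L'=\ln(M_{H'}/M_Z)$, $L_I=\ln(M_I/M_Z)$ and $L_U=\ln(M_U/M_I)$.
Unification requires
\begin{align}
2\pi(\alpha_2^{-1}-\alpha_3^{-1})_{M_Z}&=4L_I-\tfrac16L'+\tfrac{13}{3}L_U,\\
2\pi(\alpha_1^{-1}-\alpha_3^{-1})_{M_Z}&=\tfrac{56}{5}L_I-\tfrac1{10}L'+\tfrac{33}{5}L_U .
\end{align}
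For $\alpha_{1,2,3}^{-1}(M_Z)=(59.01,\,29.59,\,8.44)$ and
$M_{H'}=10^8\GeV$, the solution is $L_I=22.16$ and $L_U=10.74$, or
\begin{equation}
M_I\simeq4\times10^{11}\GeV,\qquad M_U\simeq1.8\times10^{16}\GeV .
\end{equation}
For $M\ge10^{12}\GeV$ the unified coupling lies in the range
$\alpha_U^{-1}\simeq34$--$37$. Rescaling the Pati--Salam proton lifetime
of Ref.~\cite{BM} by $M_U^4/g_U^4$ gives about $6\times10^{36}$ yr. The
experimental limit is $2.4\times10^{34}$ yr~\cite{SK}.

The DM composition is simplest when $s_8$ exchange dominates
Eq.~\eqref{eq:C}. Then $C\propto m\propto Y_\Sigma$, and the fractions are
fixed by the right-handed neutrino masses,
\begin{equation}\label{eq:frac}
f_1:f_2:f_3=M_{\nu^c_1}^3:M_{\nu^c_2}^3:M_{\nu^c_3}^3 .
\end{equation}
Three comparable neutrino masses give three comparable DM components.

For a numerical illustration we use the $SO(10)$ fit to fermion masses
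quoted in Section~6.3.2 of Ref.~\cite{Sch}. It was made for different
scales, so it is only indicative. Its $Y_\Sigma$ is dominated by the third
row and column, with $|Y_{33}|=0.069$ and
$(|Y_{13}|^2+|Y_{23}|^2)^{1/2}=0.160$. The two large singular values are
therefore $0.198$ and $0.129$. We identify $y$ with this matrix and choose
\begin{equation}
M_8=10^{15}\GeV,\qquad \sigma=5\times10^{14}\GeV,\qquad
\langle s_8\rangle=0.6\GeV,\qquad M=10^{12}\GeV .
\end{equation}
This corresponds to $\mu\sim10$ MeV. The mixing is
$m_{ud}^2\simeq\sigma\langle s_8\rangle=3\times10^{14}\GeV^2$, which
agrees with Eq.~\eqref{eq:mud} for $\tan\beta\simeq30$. Even for
$\sum_k(|c^k_{ij}|+|c^k_{ji}|)=10^{-16}\GeV^{-1}$, Eq.~\eqref{eq:dm}
gives less than $15$ MeV, well within the limit~\eqref{eq:nat}.
Equation~\eqref{eq:omega} reproduces the observed density at
$T_R\simeq2.5\times10^{10}\GeV$, below both $M_I$ and $M/30$.
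Table~\ref{tab:ex} gives the resulting components.

\begin{table}[t]
\centering
\begin{tabular}{cccc}
\toprule
State & Mass & DM fraction & Lifetime\\
\midrule
$\chi_3$ & $119$ MeV & $0.78$ & $>10^{31}$ s\\
$\chi_2$ & $77$ MeV & $0.22$ & $>10^{31}$ s\\
$\chi_1$ & $\ll m_2$ & negligible & stable\\
\bottomrule
\end{tabular}
\caption{\textit{The illustrative point. Two metastable states account for
the dark matter.}}\label{tab:ex}
\end{table}

\section{Conclusion}\label{sec:end}

We have shown that matter parity is the only symmetry that can stabilise
DM unified with the SM in $E_6$. The proof uses only the chirality of the
three families and the conjugation invariance of characters. Larger
representations, other breaking chains and additional symmetries therefore
cannot provide a second protected component in the unified sector.

Multicomponent DM with order-one fractions is nevertheless possible, and
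it needs no fermions beyond the three $27$s. Small trilinear couplings
leave an approximate $U(1)$ that protects the singlet masses and suppresses
their dipole moments. One operator governs both production and tree-level
decay, which makes the lifetime bound independent of flavour. Compared
with Ref.~\cite{BM}, the lifetime for generic mass splittings rises from
at most $10^{24}$ s to more than $10^{30}$ s. The allowed metastable share
rises from $10^{-4}$ to the whole of the DM.

The scenario concerns sub-GeV particles rather than weak-scale thermal
relics, and its total abundance depends on $T_R$. It needs a second Higgs
doublet below $M_I$. We have assumed the vev pattern rather than minimised
the full potential, and we have not made a new fit to fermion masses. We
have also worked in the renormalisable theory, so any Planck-scale
violation of $U(1)_X$ must be no larger than that due to $\mu$. The result
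of Section~\ref{sec:Z2} is independent of all these assumptions.

\appendix

\section{Phase-space integrals}\label{app:ps}

For one $SU(2)$ component and given flavours $i\ne j$, the process
$h_uh_d\to\chi_i\chi_j$ has $|\mathcal M|^2=|C_{ij}|^2\hat s$. Neglecting
masses, its rate per unit volume is
\begin{equation}
\frac{T}{512\pi^5}\int_0^\infty d\hat s\,|\mathcal M|^2\sqrt{\hat s}\,
K_1\bigl(\sqrt{\hat s}/T\bigr)=\frac{|C_{ij}|^2T^6}{16\pi^5},
\end{equation}
where we used $\int_0^\infty x^4K_1(x)\,dx=16$. For $i=j$, the factor
$1/2$ for identical particles cancels against the two particles produced.
There are two $SU(2)$ components and two conjugate processes. Summing over
these and over $j$ gives Eq.~\eqref{eq:boltz}.

For the decay, put $g=C_{ij}v\sin\beta\cos\beta$, and let $q^2$ be the
virtuality of the Higgs boson. The spin-averaged squared amplitude for
$\chi_j\to\chi_ih^*$ is
\begin{equation}
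|g|^2(m_i^2+m_j^2-q^2)+2\,\mathrm{Re}(g^2)\,m_im_j
\le|g|^2\bigl[(m_i+m_j)^2-q^2\bigr].
\end{equation}
The three-body width factorises as
\begin{equation}
\Gamma=\int\frac{dq^2}{\pi}\,\frac{q\,\Gamma(\chi_j\to\chi_ih^*)\,
\Gamma(h^*\to e^+e^-)}{m_h^4},\qquad
\Gamma(h^*\to e^+e^-)\le\frac{m_e^2\,q}{8\pi v^2}.
\end{equation}
With $r=m_i/m_j$ and $u=q^2/m_j^2$, this gives
\begin{equation}
\Gamma\le\frac{|g|^2m_e^2m_j^5}{128\pi^3v^2m_h^4}
\int_0^{(1-r)^2}\!du\;u\,\bigl[(1+r)^2-u\bigr]^{3/2}\bigl[(1-r)^2-u\bigr]^{1/2}.
\end{equation}
The integral is at most $\frac4{15}(1+r)^3(1-r)^5\le\frac4{15}$.
Equation~\eqref{eq:Gee} follows from
$\sum_{i<j}|C_{ij}|^2\le(CC^\dagger)_{jj}$. The two-photon estimate uses
$\Gamma(h^*\to\gamma\gamma)=\alpha^2q^3|F|^2/(256\pi^3v^2)$ in the same
formula.

\section{One-loop masses and dipole moments}\label{app:loop}

Consider a loop with a Dirac fermion of mass $M_k$ and a scalar of squared
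mass $xM_k^2$. Let it couple to $\chi_i$ through $\lambda^u_{ik}$ and to
$\chi_j$ through $\lambda^d_{jk}$, and put $c=c^k_{ij}$. The multiplet has
$N=2$ components for doublets and $N=3$ for colour triplets. In both cases
the electric charges add up to one in modulus.

Define $\Delta=z+x(1-z)$. At zero external momentum, and up to overall
signs, the contributions to the mass and to the dipole moment are
\begin{equation}\label{eq:loops}
\frac{NcM_k^2}{16\pi^2}\Bigl(\int_0^1dz\,\ln\Delta+\text{const}\Bigr),
\qquad
\frac{e\,c}{16\pi^2}\int_0^1dz\,\frac{z}{\Delta}.
\end{equation}
The constant is divergent but independent of $x$. The second expression is
the chirality-flipping part of the standard magnetic moment
formulae~\cite{Lev}. Its numerator is the sum of $z^2$, from photon
emission by the fermion, and $z(1-z)$, from emission by the scalar.

The scalar line joins two fields whose $Q_A$ charges differ by six. These
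fields are orthogonal, so their mixed propagator has the form
$\sum_aw_a/(p^2-m_a^2)$ with $\sum_aw_a=0$. It is therefore a sum of
differences of two propagators. One such difference, with weight $w$ and
squared masses $x_1M_k^2<x_2M_k^2$, gives the finite contributions
\begin{align}
|\delta m|&=\frac{N|wc|M_k^2}{16\pi^2}\int_{x_1}^{x_2}dx\int_0^1dz\,
\frac{1-z}{\Delta},\\
|d|&=\frac{e|wc|}{16\pi^2}\int_{x_1}^{x_2}dx\int_0^1dz\,
\frac{z(1-z)}{\Delta^2}.
\end{align}
Since $z\le\Delta$, we have
\begin{equation}
|d|\le\frac{e\,|\delta m|}{NM_k^2}
\end{equation}
for all scalar masses. The quantity $\bar\delta_{ij}$ is the sum of these
$|\delta m|$ over the differences, the heavy fermions and the two
orderings of $i$ and $j$. The same sum over $|d|$ gives
Eq.~\eqref{eq:dbound}.

For the two light doublets, $|w|=\sin\beta\cos\beta$, $x_1=0$ and
$x_2=M_{H'}^2/M_k^2$. The first double integral is then
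$x_2\ln(1/x_2)/(1-x_2)$. With Eq.~\eqref{eq:mud} and $x_2\ll1$, this gives
Eq.~\eqref{eq:dm}.

\end{document}
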